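# Limits on the Anomalous Photon Interaction of Up-Type Heavy Quarks from $\gamma q$ and $q\bar q$ Collisions at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive 95% confidence level (C.L.) limits on the anomalous $t'q\gamma$ ($q=u,c$) coupling from published LHC data, without requiring an anomalous gluon coupling. For a narrow $t'$ whose non-gluonic decays are to $q\gamma$, we find $\kappa_\gamma/\Lambda<0.19$ TeV$^{-1}$ at $m_{t'}=0.7$ TeV, and limits of $0.09$–$0.15$ TeV$^{-1}$ at the masses examined between 1 and 5 TeV. With no assumption on the decays or the width, we find $\kappa_\gamma/\Lambda<0.60$ TeV$^{-1}$ at $m_{t'}=650$ GeV. The projected reach of $\gamma\gamma$ collisions at that mass is $0.85$ TeV$^{-1}$.

## I. Introduction

The Standard Model (SM) does not explain its own fermion content, and many of its extensions contain a heavy quark $t'$ of charge $2/3$. New dynamics at a scale $\Lambda$ can connect this quark to the ordinary ones through magnetic transitions [1]. The photon and gluon transitions have independent strengths, $\kappa_\gamma$ and $\kappa_g$. Since proton collisions are much more sensitive to the second, it is difficult to bound the first on its own.

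Köksal and İnan [2] proposed to isolate $\kappa_\gamma$ in $pp\to p\gamma\gamma p\to pq\bar qp$. They projected a reach of $\kappa_\gamma/\Lambda=0.85$ TeV$^{-1}$ for $m_{t'}=650$ GeV, with 100 fb$^{-1}$ at 14 TeV. A later study of $pp\to t\gamma X$, which includes the gluon transition, projected $0.14$ TeV$^{-1}$ at 750 GeV [3]. Photon+jet searches [4–7] now exclude excited quarks up to 6 TeV. Their signal is quark–gluon fusion, which disappears as $\kappa_g\to0$.

For $\kappa_g=0$, HERA excluded masses below 252 GeV in its benchmark model [8], and heavier states have been regarded as a target for a future $\gamma p$ collider [9]. A recent LHC analysis of dipole transitions uses pair production and third-generation couplings [10]. Virtual exchange in $q\bar q\to\gamma\gamma$ was proposed, with projected sensitivities, in [11]. We know of no observed limit on the $t'u\gamma$ coupling at TeV masses that remains valid for $\kappa_g=0$.

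The proton contains photons, so the $t'$ can be formed as a resonance in $\gamma u$ collisions. The rate is of second order in $\kappa_\gamma$ and involves a valence quark. The lepton content of the proton has been used in a similar way for leptoquarks [12].

Let $\ell=\ln(1/x)$, and let $V_a(\ell)=xf_a(x)$ be the momentum density of parton $a$. For two different partons with invariant mass $W$, put $\ell_0=\ln(s/W^2)$. Then

$$
\sigma=\int d\ell_0\,\Phi_{ab}\,\hat\sigma_{ab},\qquad
\Phi_{ab}(\ell_0)=2\int_0^{\ell_0}d\ell\;V_a(\ell)\,V_b(\ell_0-\ell)\,A(y),
\tag{1}
$$

where $y=\ell_0/2-\ell$ is the rapidity of the pair and $A(y)$ is the acceptance.

At leading order the photon density is $V_\gamma=G_{\rm el}+G_{\rm in}$ [13,14], with

$$
G_{\rm el}=\frac{\alpha}{\pi}\int_{Q^2_{\min}}^\infty\frac{dQ^2}{Q^2}
\left[(1-x)\Big(1-\frac{Q^2_{\min}}{Q^2}\Big)F_E+\frac{x^2}{2}F_M\right],
\tag{2}
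$$

$$
G_{\rm in}\ge\frac{\alpha}{2\pi}\int_{1\,{\rm GeV}^2}^{\mu^2}\frac{dQ^2}{Q^2}\int_0^\ell d\zeta\,
\big[1+(1-e^{-\zeta})^2\big]F_2(\ell-\zeta,Q^2).
\tag{3}
$$

Here $Q^2_{\min}=m_p^2x^2/(1-x)$, $G_E^2=(1+Q^2/0.71\,{\rm GeV}^2)^{-4}$, $F_M=7.78\,G_E^2$ and $F_E=(4m_p^2G_E^2+Q^2F_M)/(4m_p^2+Q^2)$. The function $F_2$ is the proton structure function. Equation (3) is an inequality because emission below 1 GeV is omitted.

In this work we bound these luminosities from below and compare the resulting rates for $\gamma u\to t'\to\gamma q$ and $u\bar u\to\gamma\gamma$ with ATLAS and CMS data. The calculation is at leading order and uses no simulation. All numbers follow from closed formulas and short quadratures, whose entries are tabulated.

## II. Limits on the Anomalous Interaction of the $t'$ Quark

We use the normalization of [2],

$$
L=\sum_{q=u,c,t}\bar t'\sigma_{\mu\nu}\left[\frac{\kappa^q_\gamma}{\Lambda}Q_qg_eF^{\mu\nu}
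+\frac{\kappa^q_Z}{\Lambda}\frac{g_Z}{2}Z^{\mu\nu}
+\frac{\kappa^q_g}{\Lambda}g_sT_aG_a^{\mu\nu}\right]q+{\rm h.c.},
\tag{4}
$$

with $Q_q=2/3$ and $\kappa_\gamma^u=\kappa_\gamma^c=\kappa_\gamma$. We write $k=|\kappa_\gamma|/\Lambda$ and $m=m_{t'}$, and take $\alpha=1/137.04$. In numerical formulas $k$ is in TeV$^{-1}$ and masses are in TeV.

The spin-summed squared amplitude for $t'\to u\gamma$ is $16g_e^2Q_q^2k^2m^4$, so

$$
\Gamma_\gamma\equiv\Gamma(t'\to u\gamma)=2\alpha Q_q^2k^2m^3 .
\tag{5}
$$

Let $\Gamma$ be the total width, $B=2\Gamma_\gamma/\Gamma$ the branching ratio to $u\gamma$ and $c\gamma$, and $B_g$ the total gluonic branching ratio. We define $B_0$ by $B=(1-B_g)B_0$. Thus $B_0$ is the share of $u\gamma$ and $c\gamma$ among the non-gluonic decays, and it does not depend on $\kappa_g$. A pure photon transition to $u$ and $c$ has $B_0=1$, and a pure hypercharge transition has $B_0\simeq0.77$.

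For the resonant process we assume $\Gamma\le0.04\,m$. This restriction is removed at the end of the section. The narrow Breit–Wigner formula gives

$$
\hat\sigma(uV\to t')=\frac{16\pi^2}{N_V}\,\frac{\Gamma(t'\to uV)}{m}\,\delta(\hat s-m^2),
\tag{6}
$$

where $N_\gamma=2$ and $N_g=16$ count spin and color states.

Suppose that $|\kappa_g^c|$ and $|\kappa_g^t|$ do not exceed $|\kappa_g^u|$, as for a flavor-universal coupling. Then $\Gamma(t'\to ug)\ge B_g\Gamma/3$. By (1), (5) and (6), the photon+jet cross section within the acceptance obeys

$$
\sigma_{\rm fid}\ \ge\ \sigma_0k^2\left[B\,\Phi_{u\gamma}+\frac{B_g}{12}\,\Phi_{ug}\right],
\qquad \sigma_0=\frac{16\pi^2\alpha Q_q^2}{{\rm TeV}^2}=199.4\ {\rm pb}.
\tag{7}
$$

In these two luminosities $u$ stands for $u+\bar u$. The first term needs no assumption on the gluon couplings. A gluon coupling reduces that term through $B$, but it also supplies the second term, which is again proportional to $k^2$.

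The interaction (4) conserves parity, so the $t'$ is unpolarized and decays isotropically. In its rest frame $\cos\theta=\tanh\eta^*$, and the photon has $\eta_\gamma=y+\eta^*$. The cuts $|\eta_\gamma|<\eta_0$ and $|\Delta\eta_{\gamma j}|<2D$ therefore give

$$
A(y)=\tfrac12\left[\tanh D+\tanh\min(D,\eta_0-|y|)\right],\qquad |y|<\eta_0+D .
\tag{8}
$$

We use $(\eta_0,D)=(1.44,\,1)$ for CMS at 8 TeV [4] and $(1.37,\,0.8)$ for ATLAS at 13 TeV [5]. We keep only partons with $\ell\le3.75$. The other kinematic cuts of both searches are then satisfied at the masses for which we use them.

We next bound the quark densities. Define the evolution variable

$$
p(\mu)=\frac{4}{3\pi}\int_{1\,{\rm GeV}^2}^{\mu^2}\alpha_s\,\frac{dQ^2}{Q^2}.
\tag{9}
$$

Apart from a non-negative gluon source, which we drop, the leading-order evolution equation is the $\epsilon\to0$ limit of

$$
\frac{\partial V}{\partial p}=\int_\epsilon^\ell d\zeta\,\nu(\zeta)V(\ell-\zeta)+\Big(\frac34+\ln\epsilon\Big)V,
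\qquad
\nu(\zeta)=\frac{e^{-3\zeta/2}\cosh\zeta}{2\sinh(\zeta/2)} .
\tag{10}
$$

At fixed $\epsilon$ its solution is $e^{p(3/4+\ln\epsilon)}\sum_j(p^j/j!)\,\nu^{*j}*V_0$, where $*$ denotes convolution and $V_0$ is the input. Every term is non-negative, so decreasing $\nu$ decreases the solution.

Since $\zeta\cosh\zeta\ge2\sinh(\zeta/2)$, we may replace $\nu$ by $e^{-3\zeta/2}/\zeta$. With Laplace variable $N$, the new evolution operator tends to $e^{c_0p}(N+3/2)^{-p}$ as $\epsilon\to0$, where $c_0=3/4-\gamma_E$. Inverting the transform gives

$$
V(\ell,p)\ge\frac{e^{c_0p}}{\Gamma(p)}\int_0^\ell d\zeta\;\zeta^{p-1}e^{-3\zeta/2}\,V_0(\ell-\zeta).
\tag{11}
$$

Kernels of this type are familiar as the $x\to1$ approximation [15]. With the factor $e^{-3\zeta/2}$, the expression is a lower bound at every $x$.

We take the input from the leading-order MSTW fit [16],

$$
V_0=a_0x^{\delta}(1-x)^{n-1}P(w),\qquad P=1+a_1w+a_2w^2,\qquad w=\sqrt x .
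\tag{12}
$$

The parameters $(a_0,\delta,n,a_1,a_2)$ are

- $(1.4335,\ 0.45232,\ 4.0409,\ -2.3737,\ 8.9924)$ for the valence $u$ quark;
- $(0.59964,\ -0.16276,\ 9.8801,\ -2.9012,\ 16.865)$ for the sea $S=2\bar u+2\bar d+s+\bar s$.

In that fit the input ratio $\bar u/S$ has its minimum, 0.159, near $x=0.17$. We therefore use $S/6.5$ as a lower bound on the $\bar u$ input.

Write $e^{3\ell/2}V_0=\ell^{\,n-1}e^{H(\ell)}$. Up to a linear function,

$$
H=(n-1)\ln\int_0^1e^{-v\ell}dv+\ln P .
$$

The first term is convex. The second has

$$
\frac{d^2\ln P}{d\ell^2}=\frac{w\,(a_1+4a_2w+a_1a_2w^2)}{4P^2}.
$$

For both inputs the quadratic in parentheses is concave and is positive at $w=0.15$ and $w=1$. Hence $H$, and with it $e^H$, is convex for $\ell\le3.75$.

Now put $\ell-\zeta=\beta\ell$ in (11). The integral becomes an average of $e^{H(\beta\ell)}$ with weight $\beta^{n-1}(1-\beta)^{p-1}$. The mean of $\beta$ is $r=n/(n+p)$, so Jensen's inequality gives

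$$
V(\ell,p)\ \ge\ \underline V(\ell,p)\equiv e^{c_0p}\,\frac{\Gamma(n)}{\Gamma(n+p)}\;\ell^{\,n+p-1}\,e^{-3\ell/2+H(r\ell)} .
\tag{13}
$$

The fit has one-loop running with $\alpha_s(1\,{\rm GeV})=0.68183$ and thresholds at 1.4 and 4.75 GeV. We fix $\mu=2$ TeV, for which $p=1.335$. We denote the resulting bounds on $xu$ and $x\bar u$ by $U$ and $\bar U$.

For the elastic photons we insert $F_E\ge G_E^2$ in (2) and integrate:

$$
G_{\rm el}\ge\frac{\alpha}{\pi}\Big\{(1-x)\big[(1+4a)J-b^3\big]+3.89\,x^2J\Big\}.
\tag{14}
$$

Here $a=Q^2_{\min}/(0.71\,{\rm GeV}^2)$, $b=1/(1+a)$ and $J=-\ln(1-b)-b-b^2/2-b^3/3$.

For the inelastic photons we use $F_2\ge\frac49\underline V$, with the valence input. The outer integral in (3) covers an interval of length 15.20 in $\ln Q^2$. On this interval $p$ has mean $\bar p=0.8735$ and variance $0.122$. Since $H''\ge0$ and $H'\ge H'(0)>-1.5$, we have, for $\ell\le3.75$,

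$$
\frac{\partial^2\ln\underline V}{\partial p^2}
=-\psi'(n+p)+\frac{2r\ell H'+(r\ell)^2H''}{(n+p)^2}
\ge-0.281-\frac{3\ell}{n^2}>-1 ,
\tag{15}
$$

where $\psi$ is the digamma function. The average over the interval thus satisfies

$$
\langle\underline V\rangle\ge e^{\langle\ln\underline V\rangle}\ge e^{-0.122/2}\,\underline V(\ell,\bar p)\ge0.94\,\underline V(\ell,\bar p).
$$

Inserting this in (3) gives

$$
G_{\rm in}\ge7.376\times10^{-3}\int_0^\ell d\zeta\,\big[1+(1-e^{-\zeta})^2\big]\,\underline V(\ell-\zeta,\bar p).
\tag{16}
$$

Table I lists the bounds (13), (14) and (16). The last is evaluated by the trapezoidal rule with step 0.25 and the Euler–Maclaurin end correction. Trapezoidal sums of Table I in (1) give the luminosities of Table II. Between its entries we interpolate $\ln\Phi$ linearly, which errs on the low side because the tabulated logarithm is concave.

Two momentum fractions serve as checks. The tabulated $U$ carries 0.116 of the proton momentum, while exact leading-order evolution of the valence input gives 0.142. The tabulated photons carry 0.23%, while the full photon density carries between 0.5% and 0.6% at this scale [17].

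The SM backgrounds and experimental uncertainties are already included in the published limits, which are as follows.

1. CMS [4] tabulates observed 95% C.L. limits $\sigma_{95}$ on the cross section times branching ratio, using 19.7 fb$^{-1}$ at 8 TeV. It finds negligible dependence on the width up to about $0.04\,m$. The geometric acceptance of its signal is at most $\tanh1$, so $\sigma_{\rm fid}<0.762\,\sigma_{95}$.

2. ATLAS [5], using 36.7 fb$^{-1}$ at 13 TeV, excludes visible cross sections above 0.25–1.1 fb at 3 TeV and 0.08–0.2 fb at 5 TeV. The ranges cover Gaussian widths from 2%, the detector resolution, to 15%. We adopt the weakest value to allow for the radiative tail and the natural width. Acceptance times efficiency is about 0.50 for excited quarks, so we divide by an efficiency of $0.50/\tanh0.8=0.75$.

3. CMS excludes excited quarks with common coupling $f$ and compositeness scale $m$. The excluded ranges are 0.7–1.0 TeV for $f=0.06$ [4], up to 2.4 TeV for $f=0.1$, and up to 5.4 TeV for $f=0.5$ [4,6].

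As is usual in a reinterpretation, we assign the same efficiency to the same final state. We call a parameter point excluded if one of the searches excludes it at 95% C.L.

Let $\sigma_{\rm fid}^{95}$ be the limit from item 1 or 2. The first term of (7) gives

$$
k^2B<k_0^2\equiv\frac{\sigma^{95}_{\rm fid}}{\sigma_0\,\Phi_{u\gamma}} .
\tag{17}
$$

The second term can be used without knowing the gluon density. An excited quark has $\Gamma(q^*\to q\gamma)=\alpha Q_q^2f^2m/4$ and a gluonic branching ratio $B_g^*\le0.85$ [1]. By (6), the signal that CMS excludes in item 3 is

$$
\frac{\pi^2\alpha f^2B_g^*}{9m^2}\Big(\Phi_{ug}+\tfrac14\Phi_{dg}\Big)\le3.8\ {\rm pb}\times\frac{f^2}{m^2}\,\Phi_{ug}.
\tag{18}
$$

We have used $\Phi_{dg}\le\Phi_{ug}$ and allowed for a running $\alpha$ as large as $1/120$. The luminosity cancels in the comparison with (7), leaving

$$
k^2B_g<(0.48f/m)^2 .
\tag{19}
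$$

Since $B_0=B+B_0B_g\le B+B_g$, adding (17) and (19) eliminates the gluon coupling:

$$
\boxed{\ \frac{|\kappa_\gamma|}{\Lambda}<\frac{k_1}{\sqrt{B_0}},\qquad k_1^2=k_0^2+(0.48f/m)^2 .\ }
\tag{20}
$$

For $\kappa_g=0$, equation (17) gives the same bound with $k_0$ in place of $k_1$.

We can also eliminate all branching ratios. By (5), $\Gamma\le0.04\,m$ implies $B\ge0.324\,k^2m^2$. Equation (17) then gives

$$
k<k_2\equiv1.325\sqrt{k_0/m}.
\tag{21}
$$

This holds for every narrow $t'$, whatever its decay modes and the flavor structure of $\kappa_g$. Table III lists $k_0$, $k_1$ and $k_2$.

Our second technique removes the assumption on the width. In $u\bar u\to\gamma\gamma$ the $t'$ is exchanged in the $t$ and $u$ channels, so the rate depends only on $k$ and $m$. Define

$$
\lambda_t=\frac{|\hat t|}{|\hat t|+m^2},\qquad \lambda_u=\frac{|\hat u|}{|\hat u|+m^2}.
$$

The spin-summed squared amplitude equals that of $\gamma\gamma\to q\bar q$, Eq. (9) of [2], which can be written as

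$$
|M|^2=g_e^4Q_q^4\left[8\Big(\frac{\hat t}{\hat u}+\frac{\hat u}{\hat t}\Big)+64k^2X+128k^4Y\right],
\tag{22}
$$

$$
X=|\hat t|\lambda_t+|\hat u|\lambda_u,\qquad
Y=m^2\hat s(\lambda_t+\lambda_u)^2+\hat t\hat u(\lambda_t^2+\lambda_u^2).
$$

Both new terms are positive, so discarding phase space or other initial flavors only lowers the excess. The convexity of $z^2/(z+m^2)$ and the inequality $2(\lambda_t^2+\lambda_u^2)\ge(\lambda_t+\lambda_u)^2$ give

$$
X\ge\frac{\hat s^2}{\hat s+2m^2},\qquad
Y\ge\underline Y\equiv(\lambda_t+\lambda_u)^2\Big(m^2\hat s+\frac{\hat t\hat u}{2}\Big).
\tag{23}
$$

Both factors of $\underline Y$ decrease with $c=|\cos\theta|$.

ATLAS [18] counted diphoton events with $m_{\gamma\gamma}>2.24$ TeV in 36.7 fb$^{-1}$ at 13 TeV. Photons were required to have $|\eta|<2.37$ and to lie outside $1.37<|\eta|<1.52$. Four events were observed, with $4.3\pm1.0$ expected, and the 95% C.L. limit on an excess is 5.4 events. The quoted efficiency for a non-resonant signal is 77%.

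We keep only $2.5\le\ell_0\le3.5$, which corresponds to $2.26\le m_{\gamma\gamma}\le3.72$ TeV. We also require $|y|\le1$ and $c\le0.87$, so that both photons have $|\eta|<2.37$.

The detector gap removes the interval $\tanh(1.37-|y|)<c<\tanh(1.52-|y|)$. This interval begins above 0.35 and is shorter than 0.13. Since the bounds (23) do not increase with $c$, it is conservative to integrate over $R=[0,0.35]\cup[0.48,0.87]$ for every $y$.

With the spin and color factor $1/12$, the number of excess events obeys

$$
N\ge(36.7\,{\rm fb}^{-1})(0.77)\,\frac{8\pi\alpha^2Q_q^4}{3}\int_{2.5}^{3.5}d\ell_0\,\Phi_{u\bar u}
\left[\frac{0.74\,\hat s\,k^2}{\hat s+2m^2}+\frac{2k^4}{\hat s}\int_R\underline Y\,dc\right]
\equiv N_2k^2+N_4k^4 .
\tag{24}
$$

Here $\Phi_{u\bar u}$ is built from $U$ and $\bar U$, with $A=1$ for $|y|\le1$ and $A=0$ otherwise. At $\ell_0=2.5,\ 3,\ 3.5$, Table I gives $10^3\Phi_{u\bar u}=1.84,\ 6.05,\ 13.5$. For $m=650$ GeV the corresponding values of $\hat s^{-1}\int_R\underline Y\,dc$ are $4.29,\ 2.75,\ 1.78$ TeV$^2$.

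Simpson's rule gives $N\ge4.22k^2+31.8k^4$. Requiring $N<5.4$, we obtain

$$
\boxed{\ |\kappa_\gamma|/\Lambda<0.60\ {\rm TeV}^{-1}\qquad(m_{t'}=650\ {\rm GeV}).\ }
\tag{25}
$$

The value $0.85$ TeV$^{-1}$ would have produced more than 19 excess events. Table IV gives the limits at other masses. Like the analysis of [2], this one uses the tree-level $t'$ propagator and a pointlike vertex, here up to 3.72 TeV.

The inequalities above hold at leading order for the central densities of [16]. We have not propagated the uncertainties of that fit or included higher orders. Rescaling the photon-induced rate by a factor $K$ multiplies $k_0$ by $K^{-1/2}$ and $k_2$ by $K^{-1/4}$. The point $(650\ {\rm GeV},\ 0.85\ {\rm TeV}^{-1})$ remains excluded even if the diphoton rate is a further three times below our lower bound.

## III. Conclusions

Existing LHC data bound the $t'q\gamma$ coupling even when the anomalous gluon coupling vanishes. Under the model assumptions of [2], the diphoton data give $\kappa_\gamma/\Lambda<0.60$ TeV$^{-1}$ at 650 GeV. They thus already exclude the coupling $0.85$ TeV$^{-1}$ projected there as the reach of 100 fb$^{-1}$.

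Resonant production gives stronger limits. For a narrow $t'$ with $B_0=1$ and any flavor-universal gluon coupling, the limit is $0.19$ TeV$^{-1}$ at 0.7 TeV, $0.09$ TeV$^{-1}$ at 2 TeV and $0.11$ TeV$^{-1}$ at 5 TeV. For $\kappa_g=0$ it reaches $0.066$ TeV$^{-1}$ at 3 TeV, or $0.032$ TeV$^{-1}$ with the narrowest ATLAS line shape.

When gluonic decays dominate, the excited-quark searches remain the strongest constraint, and (19) is only their translation. At 750 GeV it gives about $0.04$ TeV$^{-1}$, below the projection of [3]. The new result is the limit at small or zero $\kappa_g$, which makes the bound (20) independent of the gluon coupling.

## Tables

**Table I.** Lower bounds on the momentum densities at $\mu=2$ TeV. The column $\underline V(\ell,\bar p)$ is the valence function that enters (16).

| $\ell$ | $U$ | $\underline V(\ell,\bar p)$ | $10^3G_{\rm el}$ | $10^3G_{\rm in}$ | $10^3\bar U$ |
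|---|---|---|---|---|---|
| 0.25 | 0.0024 | 0.0085 | 0.005 | 0.004 | 0.00 |
| 0.50 | 0.0268 | 0.0661 | 0.066 | 0.064 | 0.01 |
| 0.75 | 0.0845 | 0.169 | 0.246 | 0.285 | 0.13 |
| 1.00 | 0.161 | 0.278 | 0.528 | 0.729 | 0.84 |
| 1.25 | 0.235 | 0.360 | 0.893 | 1.40 | 2.89 |
| 1.50 | 0.291 | 0.406 | 1.36 | 2.25 | 6.82 |
| 1.75 | 0.324 | 0.419 | 1.96 | 3.24 | 12.6 |
| 2.00 | 0.336 | 0.407 | 2.69 | 4.31 | 19.6 |
| 2.25 | 0.332 | 0.382 | 3.55 | 5.43 | 27.0 |
| 2.50 | 0.316 | 0.350 | 4.51 | 6.56 | 34.4 |
| 2.75 | 0.295 | 0.317 | 5.55 | 7.68 | 41.2 |
| 3.00 | 0.271 | 0.285 | 6.65 | 8.77 | – |
| 3.25 | 0.247 | 0.255 | 7.79 | 9.82 | – |
| 3.50 | 0.224 | 0.229 | 8.94 | 10.8 | – |
| 3.75 | 0.203 | 0.205 | 10.1 | 11.8 | – |

**Table II.** Lower bounds on $10^3\Phi_{u\gamma}$, including the acceptance (8).

| $\ell_0$ | 1.5 | 2.0 | 2.5 | 3.0 | 3.5 | 4.0 | 4.5 | 5.0 |
|---|---|---|---|---|---|---|---|---|
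| CMS cuts | 0.0407 | 0.254 | 0.881 | 2.15 | 4.18 | 6.90 | 9.81 | 11.6 |
| ATLAS cuts | 0.0356 | 0.222 | 0.773 | 1.89 | 3.67 | 6.03 | 8.56 | 10.2 |

**Table III.** The 95% C.L. limits $k_0$, $k_1$ and $k_2$ of (17), (20) and (21), in TeV$^{-1}$. The cross-section limits are from [4] up to 2.5 TeV and from [5] above. Values in parentheses use the narrowest ATLAS line shape.

| $m$ (TeV) | Published limit (fb) | $\sigma^{95}_{\rm fid}$ (fb) | $10^3\Phi_{u\gamma}$ | $f$ | $k_0$ | $k_1$ | $k_2$ |
|---|---|---|---|---|---|---|---|
| 0.7 | 93.2 | 71.0 | 11.1 | 0.06 | 0.179 | 0.183 | 0.67 |
| 0.8 | 59.0 | 44.9 | 10.2 | 0.06 | 0.149 | 0.153 | 0.57 |
| 1.0 | 13.5 | 10.3 | 7.71 | 0.1 | 0.082 | 0.095 | 0.38 |
| 1.2 | 17.9 | 13.6 | 5.61 | 0.1 | 0.110 | 0.117 | 0.40 |
| 1.5 | 10.5 | 8.00 | 3.42 | 0.1 | 0.108 | 0.113 | 0.36 |
| 2.0 | 2.72 | 2.07 | 1.43 | 0.1 | 0.085 | 0.088 | 0.27 |
| 2.5 | 1.66 | 1.26 | 0.572 | 0.5 | 0.105 | 0.142 | 0.27 |
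| 3.0 | 1.1 (0.25) | 1.47 | 1.68 | 0.5 | 0.066 (0.032) | 0.104 | 0.20 |
| 5.0 | 0.2 (0.08) | 0.267 | 0.160 | 0.5 | 0.091 (0.058) | 0.103 | 0.18 |

**Table IV.** Coefficients of (24) and the 95% C.L. limits on $\kappa_\gamma/\Lambda$ that are independent of the $t'$ decays.

| $m$ (TeV) | 0.65 | 1 | 2 | 3 | 5 |
|---|---|---|---|---|---|
| $N_2$ | 4.22 | 3.69 | 2.25 | 1.37 | 0.61 |
| $N_4$ | 31.8 | 35.5 | 36.0 | 28.8 | 16.3 |
| Limit (TeV$^{-1}$) | 0.592 | 0.584 | 0.598 | 0.640 | 0.746 |
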